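\documentclass[leqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gl}{\lambda}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\bP}{\mathbf P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Tr}{T_{\rm rel}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\U}{\mathsf U}
\newcommand{\D}{\mathsf D}

\title{Metastable wetting through a walk with a free end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the results of Lacoin and Teixeira
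on the heat-bath dynamics of a polymer of length $N$ whose ends are held at
height $aN$ above a wall, each contact having weight $\gl$. The relaxation
time is polynomial in $N$ for $\gl\le 2/(1-2a)$. For larger $\gl$ it grows
at an explicit exponential rate, and the metastable phase decays according
to an exponential law. We write the pinned phase as the image of a biased
walk with a free end, under a map which turns each elementary move into an
exchange of two steps. This one map yields both the partition function and
the spectral gap of that phase.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the time an interface needs to attach to a distant
attractive wall, or to detach from it. The question comes from the wetting
of rough surfaces. A liquid resting above a groove may gain energy by
filling it, but its boundary has to stretch before any gain is felt.
De Coninck, Dunlop and Huillet \cite{CDH11} proposed a one-dimensional model
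for this effect. Lacoin and Teixeira \cite{LT15} gave a rigorous analysis of
a version built on the random walk pinning model \cite{Fis84,Gia07}.

In their model the interface is a non-negative nearest-neighbor path of
length $N$, with both ends at height about $aN$, and each contact with the
wall carries a weight $\gl$. The path evolves by flipping corners. Call it
\emph{pinned} if it touches the wall and \emph{free} otherwise. They found
two thresholds $\gl_*<\gl_c$, which delimit three regimes.
\begin{enumerate}[(a)]
\item For $\gl\le\gl_*$, relaxation takes polynomial time.
\item For $\gl_*<\gl<\gl_c$, the free phase dominates at equilibrium, but
the pinned phase survives for an exponentially long time.
\item For $\gl\ge\gl_c$, the roles of the two phases are reversed.
\end{enumerate}

The hard part is to show that the pinned phase contains no bottleneck of its
own. When both ends lie on the wall, polynomial mixing is due to Martin and
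Randall \cite{MR00}, and the bound $O(N^2)$ on the relaxation time to
Caputo, Martinelli and Toninelli \cite{CMT08}. The proof in \cite{LT15}
freezes the leftmost and rightmost contacts in order to apply \cite{CMT08}.
It then controls the motion of these two points through sharp estimates on
constrained partition functions and flux bounds for two auxiliary chains.
The pieces are assembled by three applications of the decomposition theorem
of \cite{JSTV04}, and the exponential law is deduced from \cite{BL15}.
Lacoin and Yang \cite{LY22} later obtained analogous results for an
interface pulled by an external field. We know of no other proof for the
present model.

Our argument does not follow the contact points. We show that the pinned
phase is the image of a biased walk conditioned to stay non-negative and to
end above a given level (Lemma \ref{l:code}). That walk receives no reward
at the wall, so a direct coupling bounds its relaxation time. Each of its
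moves exchanges two steps of the polymer, which allows us to transfer the
bound. The same representation reduces the statics to the tail of a binomial
distribution. The only outside facts we use are the reflection principle,
the ballot theorem, Stirling's formula, the law of large numbers and linear
algebra.

Several ingredients have earlier sources. The division into two phases and
the test function for the lower bound are those of \cite{LT15}. Our map
combines the discrete Pitman transform \cite{Pit75} (see also \cite{vL10})
with the expansion over marked contacts used in the enumeration of adsorbing
paths \cite{BE01}. The coupling is Wilson's \cite{Wil04}, whose extension to
$\gl\le1$ is noted in \cite{MR00,CMT08}; see \cite{Ger10} for a related use
of concave weights. The passage from contraction to spectral gap is due to
Chen \cite{Che98}, and the comparison method to Diaconis and Saloff-Coste
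\cite{DSC93}. Deriving metastability from an isolated small eigenvalue goes
back at least to Davies \cite{Dav82}. What we add is the observation that
the map is compatible with the dynamics.

\section{Model and results}

\subsection{Statics}

Fix $a\in(0,1/2)$ and $\gl\ge0$. Throughout, $N$ is even and large, and $h$
is the least even integer with $h\ge aN$. A \emph{path} is a sequence of
integers $(\eta_x)_{x=0}^N$ with increments $\pm1$. Let $\cS$ be the set of
non-negative paths with $\eta_0=\eta_N=h$, and put
\[
 H(\eta):=\#\{x:\eta_x=0\},\qquad \pi(\eta):=\gl^{H(\eta)}/Z,
\]
where $Z$ normalizes $\pi$. The free and pinned phases are
$\bar\cS:=\{H=0\}$ and $\check\cS:=\{H\ge1\}$. We write $\bar Z,\check Z$
for their total weights and $\bar\pi,\check\pi$ for the corresponding
conditional measures. For $\gl=0$ the state space reduces to $\bar\cS$ and
$\pi=\bar\pi$.

Set $\gl_*:=2/(1-2a)$ and define
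\begin{align*}
 q(d)&:=\tfrac12\big[(1+d)\log(1+d)+(1-d)\log(1-d)\big],\\
 G(\gl)&:=\log\frac{\gl}{2\sqrt{\gl-1}}-a\log(\gl-1),\qquad \gl\ge\gl_*.
\end{align*}
One has $G(\gl_*)=-q(2a)<0$, $G(\infty)=\infty$, and
$G'(\gl)=(\gl/\gl_*-1)/(\gl(\gl-1))$. So $G$ is increasing and has a unique
zero $\gl_c>\gl_*$. For $\gl>\gl_*$ the \emph{activation energy} is
\begin{equation}\label{e:E}
 E(a,\gl):=q(2a)+\min\{G(\gl),0\}>0 .
\end{equation}
This is the quantity of \cite{LT15}, where $\gl-1$ appears as
$(1+d_\gl)/(1-d_\gl)$ with $d_\gl=1-2/\gl$.

\subsection{Dynamics}

Let $\nu$ be a probability measure on a finite set of paths with a common
starting point. Its \emph{heat-bath dynamics} has generator
\[
 \cL_\nu:=\sum_{x=1}^N(Q_x-I),\qquad Q_xf:=\nu(f\mid\eta_y,\ y\ne x).
\]
Given the other heights, $\eta_x$ has at most two possible values. The chain
therefore jumps between paths which differ at a single site, at rate
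$r_\nu(\eta,\eta')=\nu(\eta')/(\nu(\eta)+\nu(\eta'))$. Its Dirichlet form is
\begin{equation}\label{e:dir}
 \cE_\nu(f)=\sum_{\{\eta,\eta'\}}\nu(\eta)r_\nu(\eta,\eta')
 \big(f(\eta')-f(\eta)\big)^2,
\end{equation}
where the sum is over unordered pairs of such paths.

The polymer dynamics $(X_t)$ is the case $\nu=\pi$. A flip has rate
$\gl/(1+\gl)$ if it creates a contact, $1/(1+\gl)$ if it removes one, and
$1/2$ otherwise. We write $\cL,\cE,\var$ without subscript in this case, and
$\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2(\pi)$. Each $I-Q_x$
is an orthogonal projection, so
\begin{equation}\label{e:norm}
 \cE(f)\le N\|f\|^2 .
\end{equation}
The relaxation time $\Tr$ is the maximum of $\var(f)/\cE(f)$ over
non-constant $f$. It is the inverse of the least positive eigenvalue of
$-\cL$.

\subsection{The main results}

The following are Theorems 2.3 and 2.4 in the arXiv version of \cite{LT15}.
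Below, $C$ denotes a constant depending only on $a$ and $\gl$, and
$u_N\asymp v_N$ means that $v_N/C\le u_N\le Cv_N$ for large $N$.

\begin{theorem}\label{t:relax}
If $\gl\le\gl_*$, then $\Tr\le CN^7$; in particular $\Tr\le N^8$ for large
$N$. If $\gl>\gl_*$, then
\[
 \lim_{N\to\infty}\frac1N\log\Tr=E(a,\gl).
\]
\end{theorem}

\begin{theorem}\label{t:meta}
Let $\gl>\gl_*$. Put $\cM:=\check\cS$ if $\gl<\gl_c$ and $\cM:=\bar\cS$ if
$\gl\ge\gl_c$, and let $X_0$ have law $\pi(\cdot\mid\cM)$. Then for every
$t\ge0$,
\[
 \lim_{N\to\infty}\bP(X_{t\Tr}\in\cM)=e^{-t}.
\]
Moreover, the finite-dimensional distributions of
$(\ind_\cM(X_{t\Tr}))_{t\ge0}$ converge to those of
$(\ind_{\{t<\sigma\}})_{t\ge0}$, where $\sigma$ is exponential with mean one.
\end{theorem}

\begin{remark}
In the arXiv version of \cite{LT15} the two cases defining $\cM$ are
interchanged. This is a misprint. The proof there requires $\pi(\cM)\to0$,
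and if $\cM$ were the dominant phase the probability above would tend to one
by stationarity.
\end{remark}

\section{Technical preliminaries}

In this section and the next, $\gl>1$ unless otherwise stated.

\subsection{The pinned phase as the image of a walk}

We read a path as a word in the letters $\U$ (up) and $\D$ (down), step $x$
leading from site $x-1$ to site $x$. A \emph{Dyck word} is a possibly empty
word which ends at its initial height and never goes below it.

Let $\Omega$ be the set of non-negative paths $\xi$ with $\xi_0=0$ and
$\xi_N\ge2h$. Write $\xi_N=2h+2j(\xi)$, and let $\mu$ be the probability
measure on $\Omega$ with
\[
 \mu(\xi)\propto(\gl-1)^{j(\xi)}.
\]
Every $\xi\in\Omega$ factors uniquely as
\[
 \xi=w_0\,\U\,w_1\,\U\cdots\U\,w_n,\qquad n=\xi_N,
\]
where the \emph{blocks} $w_k$ are Dyck words. The $n$ displayed letters,
which we call \emph{separators}, are the steps by which $\xi$ leaves the
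levels $0,\dots,n-1$ for the last time. We keep the blocks and rewrite the
separators: $\Phi(\xi)$ is the path started at height $h$ with word
\begin{equation}\label{e:Phi}
 w_0\,s_1\,w_1\,s_2\cdots s_n\,w_n,\qquad\text{where}\quad
 s_1\cdots s_n=\D^h(\U\D)^{j(\xi)}\U^h .
\end{equation}
Started at $h$, the word $s_1\cdots s_n$ stays non-negative, touches $0$ and
ends at $h$. Inserting Dyck words preserves these properties, so
$\Phi(\xi)\in\check\cS$.

\begin{lemma}\label{l:code}
\begin{enumerate}[(i)]
\item For each $\eta\in\check\cS$,
\[
 \sum_{\xi:\,\Phi(\xi)=\eta}(\gl-1)^{j(\xi)}=\gl^{H(\eta)-1}.
\]
In particular $\Phi$ maps $\mu$ to $\check\pi$.
\item If $\xi,\xi'\in\Omega$ differ only at site $x$, then $\Phi(\xi)$ and
$\Phi(\xi')$ differ by the exchange of an up step and a down step. The later
of the two is step $x$ or step $x+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A preimage of $\eta$ is the same thing as a way of writing $\eta$ in the
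form \eqref{e:Phi}. The first $h$ separators must be the steps by which
$\eta$ first reaches $h-1,\dots,0$. The last $h$ must be those by which it
leaves $0,\dots,h-1$ for the last time. Each pair $\U\D$ in between must
consist of the first and last steps of one of the $H(\eta)-1$ excursions
joining consecutive zeros, and any set of excursions may be selected. So
there are $\binom{H(\eta)-1}{j}$ preimages with $j(\xi)=j$, and the binomial
formula gives the claim.

(ii) By symmetry we may assume $\xi'_x=\xi_x-2$.

Let $x<N$, so that a factor $\U\D$ of $\xi$ becomes $\D\U$. This factor lies
inside a block $w_k$, since no block begins with $\D$. If $w_k$ remains a
Dyck word, the separators do not move, and steps $x,x+1$ of the image are
exchanged. Otherwise $w_k=v\,\U\D\,v'$ with $v,v'$ Dyck words, and $k\ge1$
because $\xi'\ge0$. The blocks $w_{k-1},w_k$ are then replaced by
$w_{k-1}\U v\D$ and $v'$, and the only change in the image is
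\[
 s_k\,v\,\U\,\D\ \longrightarrow\ \U\,v\,\D\,s_k .
\]
If $s_k=\U$, this exchanges steps $x$ and $x+1$. If $s_k=\D$, it exchanges
step $x$ with that earlier down step.

Let $x=N$. Then $w_n$ is empty, $j:=j(\xi)\ge1$, and the last block of
$\xi'$ is $w_{n-2}\U w_{n-1}\D$. The image can change only at the positions
of the separators of $\xi$, where
\[
 \D^h(\U\D)^{j-1}\,\U\D\,\U^h\ \longrightarrow\
 \D^h(\U\D)^{j-1}\,\U^h\,\U\D .
\]
This exchanges step $N$ with an earlier down step.
\end{proof}

\subsection{Estimates for partition functions}

Let $Z_1$ be the total weight of the paths in $\cS$ with exactly one contact.

\begin{lemma}\label{l:Z}
We have $\bar Z\asymp2^NN^{-1/2}$ and $Z_1\asymp2^NN^{-1/2}e^{-Nq(2a)}$.
Furthermore,
\[
 \check Z\le CNZ_1\quad\text{if }\gl\le\gl_*,\qquad\qquad
 \check Z\asymp2^Ne^{NG(\gl)}\quad\text{if }\gl>\gl_* .
\]
\end{lemma}

\begin{proof}
Put $B_k:=\binom N{N/2+k}$. By reflection, $\bar Z=B_0-B_h$. A path with one
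contact, read outwards from that contact, is a pair of walks from $0$ to $h$
which are positive after time $0$. Appending the steps of the second to
those of the first gives a walk of length $N$ from $0$ to $2h$ which is
positive after time $0$. This is a bijection, inverted by cutting at the
last visit to $h$. The ballot theorem thus gives $Z_1=\gl\frac{2h}NB_h$. The
first two estimates now follow from Stirling's formula.

For $h\le k\le N/2$, reflection shows that the number of $\xi\in\Omega$
ending at $2k$ is
\[
 B_k-B_{k+1}=\frac{2k+1}{N/2+k+1}\,B_k\in[2aB_k,B_k].
\]
Hence, by Lemma \ref{l:code}(i),
\begin{equation}\label{e:bin}
 \check Z\asymp\sum_{k=h}^{N/2}(\gl-1)^{k-h}B_k
 =\frac{\gl^N}{(\gl-1)^{N/2+h}}\,\bP(Y\ge N/2+h),
\end{equation}
where $Y$ is binomial with parameters $N$ and $1-1/\gl$. If $\gl>\gl_*$,
then $1-1/\gl>1/2+a$, so the probability tends to one. The factor in front
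of it is $\asymp2^Ne^{NG(\gl)}$. If $\gl\le\gl_*$, the ratio of consecutive
terms of the sum is
\[
 (\gl-1)\frac{N/2-k}{N/2+k+1}\le(\gl_*-1)\frac{1-2a}{1+2a}=1 .
\]
The sum is then at most $NB_h\le CNZ_1$.
\end{proof}

\section{Dynamics}

\subsection{Relaxation inside each phase}

Our one coupling estimate is proved in the Appendix.

\begin{proposition}\label{p:coupling}
Let $\nu$ be either $\pi$ with $0\le\gl\le1$, or $\mu$ with $\gl>1$. Then
$\var_\nu(f)\le N^2\cE_\nu(f)$ for all $f$.
\end{proposition}

The case $\gl=0$ covers the free phase $\bar\pi$. We now transfer the bound
for $\mu$ to the pinned phase.

\begin{theorem}\label{t:pinned}
For all $\gl>1$ and all $f$,
$\var_{\check\pi}(f)\le8N^5\cE_{\check\pi}(f)$.
\end{theorem}

\begin{proof}
For $1\le i<k\le N$, let $\eta^{ik}$ be $\eta$ with steps $i$ and $k$
exchanged. Let $A_{ik}$ be the set of $\eta\in\check\cS$ for which step $i$
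is $\U$, step $k$ is $\D$, and $\eta^{ik}\in\check\cS$. For such paths
$\eta^{ik}\le\eta$. Put
\[
 \cT_{ik}:=\sum_{\eta\in A_{ik}}\check\pi(\eta)
 \big(f(\eta^{ik})-f(\eta)\big)^2 .
\]

Consider a pair $\{\xi,\xi'\}$ in the sum \eqref{e:dir} for $\mu$. By Lemma
\ref{l:code}(ii), we can name its elements so that $\Phi(\xi)\in A_{ik}$ and
$\Phi(\xi')=\Phi(\xi)^{ik}$ for some $i<k$. The two paths differ at site
$k-1$ or $k$, so $\xi$ and $k$ leave at most two choices for $\xi'$. Since
$r_\mu\le1$, Lemma \ref{l:code}(i) and Proposition \ref{p:coupling} give
\[
 \var_{\check\pi}(f)=\var_\mu(f\circ\Phi)\le N^2\cE_\mu(f\circ\Phi)
 \le2N^2\sum_{i<k}\cT_{ik}.
\]
It remains to prove that $\cT_{ik}\le8N\cE_{\check\pi}(f)$.

Let $x_1,\dots,x_m$ be the sequence $i,i+1,\dots,k-1,k-2,\dots,i$. It has
fewer than $2N$ terms and visits each site at most twice. For
$\eta\in A_{ik}$ put $\zeta_0:=\eta$, and obtain $\zeta_l$ from
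$\zeta_{l-1}$ by exchanging steps $x_l$ and $x_l+1$. This carries the letter
$\U$ to the right and then the letter $\D$ to the left, so
$\zeta_m=\eta^{ik}$. Each exchange either does nothing or turns $\U\D$ into
$\D\U$. Therefore
\[
 \eta=\zeta_0\ge\zeta_1\ge\dots\ge\zeta_m\ge0 .
\]
No contact is lost along the way, so every $\zeta_l$ lies in $\check\cS$.
Since $\gl>1$, the sequence $\check\pi(\zeta_l)$ is non-decreasing, and
whenever $\zeta_l\ne\zeta_{l-1}$ we have
\[
 \check\pi(\eta)\le\check\pi(\zeta_{l-1})
 \le2\,\check\pi(\zeta_{l-1})\,r_{\check\pi}(\zeta_{l-1},\zeta_l).
\]
For fixed $l$ the map $\eta\mapsto\zeta_{l-1}$ is a fixed permutation of the
steps, hence injective. Write $\cE^x$ for the part of $\cE_{\check\pi}(f)$
coming from flips at site $x$. By the Cauchy--Schwarz inequality,
\[
 \cT_{ik}\le2N\sum_{l=1}^m\sum_{\eta\in A_{ik}}\check\pi(\eta)
 \big(f(\zeta_l)-f(\zeta_{l-1})\big)^2
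 \le4N\sum_{l=1}^m\cE^{x_l}\le8N\cE_{\check\pi}(f). \qedhere
\]
\end{proof}

Let $\Pi f$ be the function equal to $\bar\pi(f)$ on $\bar\cS$ and to
$\check\pi(f)$ on $\check\cS$. Conditioning on a phase does not alter the
rates inside it, so
$\pi(\bar\cS)\cE_{\bar\pi}(f)+\pi(\check\cS)\cE_{\check\pi}(f)\le\cE(f)$.
The bounds for the two phases thus combine into
\begin{equation}\label{e:key}
 \|f-\Pi f\|^2
 =\pi(\bar\cS)\var_{\bar\pi}(f)+\pi(\check\cS)\var_{\check\pi}(f)
 \le8N^5\cE(f).
\end{equation}
Both main theorems follow from this inequality and Lemma \ref{l:Z}.

\subsection{Activation energy and proof of Theorem \ref{t:relax}}

For $\gl\le1$, Proposition \ref{p:coupling} gives $\Tr\le N^2$. Let $\gl>1$.
The chain can leave $\check\cS$ only from a path with one contact, and does
so at rate $1/(1+\gl)$. Hence
\begin{equation}\label{e:R}
 R:=\frac{\var(\ind_{\check\cS})}{\cE(\ind_{\check\cS})}
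 =\frac{(1+\gl)\bar Z\check Z}{(\bar Z+\check Z)Z_1}
 \asymp\frac{\min\{\bar Z,\check Z\}}{Z_1}.
\end{equation}
We claim that
\begin{equation}\label{e:sandwich}
 R\le\Tr\le8N^5+18N^6R .
\end{equation}
The first inequality holds by the definition of $\Tr$. For the second, note
that $\Pi f$ is an affine function of $\ind_{\check\cS}$, so
$\var(\Pi f)=R\,\cE(\Pi f)$. By \eqref{e:norm} and \eqref{e:key},
\[
 \cE(\Pi f)\le2\cE(f)+2N\|f-\Pi f\|^2\le18N^6\cE(f).
\]
Since $\var(f)=\|f-\Pi f\|^2+\var(\Pi f)$, the claim follows from
\eqref{e:key}.

If $\gl\le\gl_*$, Lemma \ref{l:Z} gives $R\le CN$, whence $\Tr\le CN^7$. If
$\gl>\gl_*$, it gives
\[
 R\asymp e^{Nq(2a)}\min\big\{1,\sqrt N\,e^{NG(\gl)}\big\}.
\]
So $N^{-1}\log R\to E(a,\gl)>0$, and \eqref{e:sandwich} completes the proof.
\qed

\section{Proof of Theorem \ref{t:meta}}

By Lemma \ref{l:Z}, $\check Z/\bar Z\asymp\sqrt N\,e^{NG(\gl)}$. This tends
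to zero if $\gl<\gl_c$ and to infinity if $\gl\ge\gl_c$. In both cases
$\pi(\cM)\to0$.

Choose $\varphi$ with $-\cL\varphi=\varphi/\Tr$, $\pi(\varphi)=0$ and
$\|\varphi\|=1$. We first show that $\varphi$ is close to the unit vector
$u:=\ind_\cM/\sqrt{\pi(\cM)}$. By \eqref{e:key} and Theorem \ref{t:relax},
\[
 1-\|\Pi\varphi\|^2=\|\varphi-\Pi\varphi\|^2\le8N^5/\Tr\longrightarrow0 .
\]
Write $\Pi\varphi=\alpha u+\beta\,\ind_{\cM^c}/\sqrt{\pi(\cM^c)}$, so that
$\alpha=\langle\varphi,u\rangle$ and $\alpha^2+\beta^2\to1$. The condition
$\pi(\varphi)=0$ reads $\alpha\sqrt{\pi(\cM)}+\beta\sqrt{\pi(\cM^c)}=0$,
which forces $\beta\to0$. Changing the sign of $\varphi$ if necessary, we
get $\alpha\to1$, that is, $\delta_N:=\|\varphi-u\|\to0$.

Let $P_s:=\exp(s\Tr\cL)$, and let $M_sf:=\ind_\cM P_sf$. Both operators are
contractions of $L^2(\pi)$. The self-adjoint operator $P_s-e^{-s}I$ has
spectrum in $[-1,1]$ and annihilates $\varphi$. Since $\ind_\cM u=u$, we
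obtain
\[
 \|M_su-e^{-s}u\|\le\|(P_s-e^{-s}I)(u-\varphi)\|\le\delta_N
 \qquad\text{for all }s\ge0 .
\]
For $0\le t_1\le\dots\le t_k$, the Markov property gives
\[
 \bP\big(X_{t_i\Tr}\in\cM\text{ for all }i\le k\big)
 =\big\langle u,\,M_{t_1}M_{t_2-t_1}\cdots M_{t_k-t_{k-1}}u\big\rangle .
\]
Applying the previous bound $k$ times shows that the right side is within
$k\delta_N$ of $e^{-t_k}=\bP(\sigma>t_i\text{ for all }i\le k)$. By
inclusion--exclusion, these probabilities determine the finite-dimensional
distributions of a $\{0,1\}$-valued process. \qed

\appendix

\section{Corner-flip dynamics with a fixed or free end}

\begin{proof}[Proof of Proposition \ref{p:coupling}]
Take $\xi,\zeta$ in the support of $\nu$ and put
$\Delta_x:=|\xi_x-\zeta_x|$, so that $\Delta_0=0$. We claim that the updates
of the two paths at site $x$ can be coupled so that the new value of
$\Delta_x$ has mean at most
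\begin{equation}\label{e:local}
 \tfrac12(\Delta_{x-1}+\Delta_{x+1})\quad\text{if }x<N,\qquad\qquad
 \Delta_{N-1}\quad\text{if }x=N .
\end{equation}

For $\nu=\pi$ there is nothing to prove at $x=N$. For $\nu=\mu$ the new
value of $\xi_N$ is $\max\{\xi_{N-1}+\epsilon,2h\}$, where $\epsilon=1$ with
probability $1-1/\gl$ and $\epsilon=-1$ otherwise. It suffices to use the
same $\epsilon$ for both paths.

For $x<N$, the law $K_s$ of the new height depends only on the integer
$s=(\xi_{x-1}+\xi_{x+1})/2$. Heights at $x$ have the parity of $x$, so
$s\ge0$ for odd $x$ and $s\ge1$ for even $x$. If $s-x$ is even, $K_s$ is the
point mass at $s$. If $s-x$ is odd, $K_s$ is carried by $s\pm1$, and the
mass of $s-1$ is $1/2$ when $s\ge2$. When $s\le1$ that mass is $0$, $1/2$,
or $\gl/(1+\gl)$ with $\gl\le1$, hence at most $1/2$. Thus, of two
consecutive laws $K_s,K_{s+1}$, one is a point mass, and the other gives
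that point probability at least $1/2$ and puts the rest at distance $2$.
Their $L^1$ transport distance is therefore at most $1$. By the triangle
inequality, $K_s$ and $K_{s'}$ are at distance at most $|s-s'|$, which
proves \eqref{e:local}.

Now let $g(x):=x(2N-x)\le N^2$ and define the metric
\[
 \rho(\xi,\zeta):=\sum_{x=1}^{N-1}g(x)\Delta_x+\tfrac12g(N)\Delta_N .
\]
We have $g(0)=0$, $\frac12(g(x-1)+g(x+1))=g(x)-1$ and $g(N-1)=g(N)-1$. By
\eqref{e:local}, the expected changes of $\rho$ under the $N$ possible
updates add up to at most
\begin{multline*}
 \sum_{x=1}^{N-1}g(x)\Big(\frac{\Delta_{x-1}+\Delta_{x+1}}2-\Delta_x\Big)
 +\frac{g(N)}2(\Delta_{N-1}-\Delta_N)\\
 =-\sum_{x=1}^{N-1}\Delta_x-\frac{\Delta_N}2\le-\frac{\rho(\xi,\zeta)}{N^2}.
\end{multline*}
The operator $I+\cL_\nu/N$ updates a uniformly chosen site, so it multiplies
$\rho$-Lipschitz constants by at most $1-N^{-3}$. Applied to a non-constant
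eigenfunction of $-\cL_\nu$ with eigenvalue $\gamma$, this gives
$1-\gamma/N\le1-N^{-3}$. Hence $\gamma\ge N^{-2}$, as required.
\end{proof}

\end{document}
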